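# A short proof of the classification of combinatorially two-orbit convex polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matteo proved that a convex polytope whose combinatorial automorphism group has exactly two orbits on the flags is isomorphic to the cuboctahedron, the icosidodecahedron, or one of their duals. We give a short, self-contained proof that uses no group presentations, no topology and no classification theorem. It consists of an extension lemma, an average of angles, and one inversion in a sphere. The same method classifies the combinatorially two-orbit normal tilings.

## 1. Introduction

All polytopes are convex. A polytope is *combinatorially two-orbit* if the automorphism group of its face lattice has exactly two orbits on the flags.

**Theorem 1** (Matteo [6, Theorem 1]). *Let $P$ be a combinatorially two-orbit $d$-polytope. Then $d=3$, and $P$ is isomorphic to the cuboctahedron, the icosidodecahedron, the rhombic dodecahedron or the rhombic triacontahedron. In particular, $P$ is isomorphic to a polytope whose Euclidean symmetry group has two flag orbits and equals its automorphism group.*

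**Previous work.** The three-dimensional case also follows from the description of two-orbit maps on the sphere by Orbanić, Pellicer and Weiss [10]. Polytopes with two flag orbits under their Euclidean symmetry group were classified in [7]. The theory of abstract two-orbit polytopes is developed in [4, 5].

The only earlier proof of Theorem 1 in all dimensions that I know is Matteo's. It starts from McMullen's theorem that equivelar polytopes are combinatorially regular ([8]; [9, Theorem 1B9]). In the main case it finds generators of the automorphism group, and shows by contracting loops in the boundary sphere that they give a Coxeter presentation. It then applies the classification of finite Coxeter groups and recovers the polytope from the group. Two remaining four-dimensional types are excluded separately.

**What is new.** The contribution is the proof, which is complete in Sections 2 and 3.

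- The automorphism group serves only to colour the flags. No generators or relations for it are needed.
- The classification of finite Coxeter groups is replaced by one inversion and the identity $\cos^2\frac\pi3+\cos^2\frac\pi4+\cos^2\frac\pi3=1$.
- A single inequality gives the three-dimensional list and also removes the exceptional four-dimensional types.
- The only global input is Lemma 2, proved by a short sweep over the vertices. McMullen's theorem is deduced from it rather than assumed.

Section 4 is a supplement, not needed for Theorem 1. It proves the companion theorem for normal tilings, including a case whose details are omitted in [6].

**Borrowed ideas.** Lemma 2 is a form of the known principle that local data determine a simply connected tessellation; see Coxeter [1, §5.3] and Dress [2]. Its proof here is a shelling-type argument. Step 1 below condenses Matteo's opening reduction, which uses Hubard's classes [4]. Step 2 develops the angle count of [6, §4]. The mirrors in Step 4 are a conformal model of a classical reflection group.

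## 2. The extension lemma

Write a flag of a $d$-polytope $P$ as $\Phi=(F_0,\dots,F_{d-1})$, and put $F_{-1}=\emptyset$ and $F_d=P$. Each interval $F_j/F_i$ of the face lattice, called a *section*, is the face lattice of a polytope.

For $0\le i<d$, the *move* $r_i$ is the involution on flags that changes only $F_i$. For $1\le i<d$, let $p_i(\Phi)\ge3$ be the number of sides of the polygon $F_{i+1}/F_{i-2}$. The orbit of $\Phi$ under $r_{i-1}r_i$ has length $p_i(\Phi)$. Its orbit under $r_ir_j$ has length $2$ if $|i-j|\ge2$.

Besides duality and Euler's formula for $3$-polytopes, we use the following textbook facts (see [3, 9, 11] for background).

- **(F1)** Any two flags are joined by a sequence of moves that keeps their common faces fixed. Consequently, isomorphisms of polytopes correspond to bijections of flags that commute with the moves.
- **(F2)** A vertex that does not minimize a given linear function has an edge along which the function decreases. Consequently, the vertices in an open half-space induce a connected subgraph.
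- **(F3)** The face angles at a vertex of a $3$-polytope sum to less than $2\pi$.

**Lemma 2.** *Let $P$ be a $d$-polytope, and let $X$ be a set with $d$ involutions, also written $r_0,\dots,r_{d-1}$. Suppose the flags of $P$ and the points of $X$ are coloured so that, whenever $\Phi$ and $x$ have the same colour, the following hold for all $i,j,m$:*

*(a) $r_i\Phi$ and $r_ix$ have the same colour;*

*(b) if $(r_ir_j)^m$ fixes $\Phi$, then it fixes $x$.*

*If $\Phi_0$ and $x_0$ have the same colour, then there is a colour-preserving map $f$ from the flags to $X$ that commutes with every $r_i$ and satisfies $f(\Phi_0)=x_0$.*

*Proof.* Use induction on $d$, the case $d=0$ being trivial. Let $S_v$ be the set of flags with vertex $v$. With the moves $r_1,\dots,r_{d-1}$, it is the flag set of the vertex figure at $v$. By induction, any value of the right colour at one flag of $S_v$ extends to a map on $S_v$ that preserves colours and commutes with these moves.

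Choose a linear height function that separates the vertices and is least at the vertex of $\Phi_0$. We define $f$ on the sets $S_v$ in order of height, starting from $f(\Phi_0)=x_0$.

Let $v$ be a later vertex, and let $L$ be the set of flags at vertices below $v$. Suppose $f$ is defined on $L$ and commutes with all moves within $L$. Put
$$D=\{\Phi\in S_v: r_0\Phi\in L\}.$$
These are the flags whose edge descends from $v$. The descending edges correspond to the vertices of the vertex figure lying in an open half-space. So by (F1) and (F2), $D$ is nonempty, and any two of its flags are joined by moves within $D$.

Call $\Phi\in D$ *good* if $f(\Phi)=r_0f(r_0\Phi)$. Define $f$ at one flag of $D$ so that this flag is good, and extend $f$ over $S_v$. We must show that all of $D$ is good.

Let $\Phi$ be good, and let $r_i\Phi\in D$ with $i\ge1$. Applying $r_i$ and $r_0$ alternately gives a cycle
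$$r_i\Phi,\quad \Phi,\quad r_0\Phi,\quad\dots,\quad r_0r_i\Phi,\quad r_i\Phi .$$
The flags from $r_0\Phi$ to $r_0r_i\Phi$ all lie in $L$. Indeed, if $i\ge2$ there are only these two. If $i=1$, the cycle runs around a polygon both of whose edges at $v$ descend, so $v$ is its highest vertex.

Thus $f$ commutes with every step of the cycle except possibly the last. By (b), the same sequence of moves takes $f(r_i\Phi)$ back to itself, so $f$ commutes with the last step too. Hence $r_i\Phi$ is good, and so all of $D$ is good. ∎

**Corollary 3.** *Suppose the flags of $d$-polytopes $P$ and $P'$ are coloured so that, whenever $\Phi$ and $\Phi'$ have the same colour, so do $r_i\Phi$ and $r_i\Phi'$, and $p_i(\Phi)=p_i(\Phi')$, for all $i$. Then any flag of $P$ is taken to any flag of $P'$ of the same colour by some isomorphism.*

*Proof.* Lemma 2 gives maps in both directions. Each composite fixes a flag and commutes with the moves, so it is the identity by (F1). ∎

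Taking $P'=P$ and a single colour gives McMullen's theorem: *if every $p_i$ is constant, then $P$ has only one flag orbit.*

## 3. Proof of Theorem 1

Colour the flags of $P$ with $1$ and $2$ according to their orbit. Each $p_i$ is constant on each colour. Automorphisms commute with the moves, so each move either preserves the two colours or swaps them. Let $J$ be the set of those $j$ for which $r_j$ swaps them. By (F1), $J\neq\emptyset$.

### Step 1. Only $p_2$ varies

By Corollary 3, some $p_k$ takes different values on the two colours. Since $p_k$ depends only on $F_{k-2}$ and $F_{k+1}$, we have $J\subseteq\{k-2,k+1\}$. Duality replaces $r_i$ by $r_{d-1-i}$ and $p_i$ by $p_{d-i}$, and the list in the theorem is closed under duality. So we may assume that $j=k-2$ lies in $J$.

Then $r_jr_{j+1}$ swaps the colours, so $p_{j+1}$ is always even. If $j\ge1$, then $p_j$ is always even for the same reason. In that case the $3$-polytope $F_{j+2}/F_{j-2}$ has no triangle and no trivalent vertex, contrary to Euler's formula.

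Hence $j=0$ and $k=2$. So $d\ge3$, the set $J$ is $\{0\}$ or $\{0,3\}$, and $p_1$ is even. Each $p_i$ with $i\ne2$ is unchanged by $r_0$, and is therefore constant. Let $m_\varepsilon$ be the value of $p_2$ on colour $\varepsilon$, and number the colours so that $m_1<m_2$.

### Step 2. Averaging angles

Let $\theta(\Phi)$ be the angle of the polygon $F_2$ at the vertex $F_0$. Let $\alpha_\varepsilon$ be the mean of $\theta$ over the flags of colour $\varepsilon$.

An orbit of $\langle r_0,r_1\rangle$ lists each angle of a $p_1$-gon twice, and the two colour classes have equal size. An orbit of $\langle r_1,r_2\rangle$ has a single colour $\varepsilon$, and lists each of the $m_\varepsilon$ face angles of $F_3$ at $F_0$ twice. With (F3), these observations give
$$\alpha_1+\alpha_2=2\pi\Bigl(1-\frac2{p_1}\Bigr),\qquad \alpha_\varepsilon<\frac{2\pi}{m_\varepsilon}.$$
Therefore
$$1-\frac2{p_1}<\frac1{m_1}+\frac1{m_2}.$$
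Since $p_1$ is even and $3\le m_1<m_2$, this forces
$$p_1=4,\qquad m_1=3,\qquad m_2\in\{4,5\}.\tag{1}$$

Now $\alpha_1+\alpha_2=\pi$ and $\alpha_2<\pi/2$, so $\alpha_1\neq\alpha_2$. The move $r_3$, if it exists, preserves $\theta$, so it cannot swap the colours. Thus $J=\{0\}$.

### Step 3. Dimension three

Colour the flags of the rhombic dodecahedron, or of the rhombic triacontahedron, by the valence of their vertex. This gives $J=\{0\}$ and the values (1), with $m_2=4$ or $m_2=5$ respectively. So if $d=3$, Corollary 3 shows that $P$ is isomorphic to one of these two polytopes. Their duals are the cuboctahedron and the icosidodecahedron.

### Step 4. Higher dimensions

Suppose $d\ge4$. Fixing the faces of dimension at least $4$ in a flag, we obtain the coloured flag set of a $4$-polytope $Q$. Put $m_3=p_3$ and
$$z=\Bigl(\cos\frac{\pi}{m_1},\ \cos\frac{\pi}{m_2},\ \cos\frac{\pi}{m_3}\Bigr).$$
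By (1),
$$|z|^2\ge\tfrac14+\tfrac12+\tfrac14=1 .$$

On $\mathbb R^3\cup\{\infty\}$, let $a_i$ change the sign of the $i$th coordinate, and let $b$ be inversion in the unit sphere centred at $z$. This sphere meets the $i$th coordinate plane at the angle $\pi/m_i$. An inversion centred at a common point turns the two into planes meeting at that angle. So $a_ib$ is conjugate to a rotation through $2\pi/m_i$, and
$$(a_ib)^{m_i}=1\qquad(i=1,2,3).\tag{2}$$

Let $X=\{1,2\}\times(\mathbb R^3\cup\{\infty\})$, coloured by the first entry, and define
$$
\begin{aligned}
r_0(\varepsilon,y)&=(3-\varepsilon,\,y), & r_1(\varepsilon,y)&=(\varepsilon,\,a_\varepsilon y),\\
r_2(\varepsilon,y)&=(\varepsilon,\,by), & r_3(\varepsilon,y)&=(\varepsilon,\,a_3y).
\end{aligned}
$$
Condition (a) of Lemma 2 holds for $Q$ and $X$ because $J=\{0\}$. Condition (b) holds for the following reasons.

- $r_0$ commutes with $r_2$ and $r_3$, and $r_1$ commutes with $r_3$.
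- $(r_0r_1)^2$ acts as $a_1a_2$, so $(r_0r_1)^4=1$.
- By (2), $(r_1r_2)^{m_\varepsilon}$ fixes the points of colour $\varepsilon$, and $(r_2r_3)^{m_3}=1$.

Apply Lemma 2 with $x_0=(1,\infty)$. The image of $f$ is finite and closed under the moves. So it equals $\{1,2\}\times Y$ for a finite set $Y$ that contains $\infty$ and is invariant under $a_1,a_2,a_3$ and $b$. In particular $Y=-Y$.

Let $B$ be the open unit ball centred at $z$, and let $E=b(B)$ be its exterior, including $\infty$. Since $|z|\ge1$, we have $-B\subseteq E\setminus\{\infty\}$. Hence
$$|Y\cap E|=|Y\cap B|=|Y\cap(-B)|\le|Y\cap E|-1,$$
a contradiction. So $d=3$.

### The last assertion

The cuboctahedron and the icosidodecahedron have $96$ and $240$ flags. They inherit the $48$ symmetries of the cube and the $120$ symmetries of the dodecahedron, respectively. Automorphisms act freely on flags by (F1), and there are at least two combinatorial orbits because faces of two sizes occur. So the symmetry group and the automorphism group both have exactly two flag orbits, and they coincide. The same then holds for the polar polytopes. ∎

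## 4. Supplement: tilings

A *tiling* is a locally finite, face-to-face tiling by convex polytopes. A tiling of $\mathbb R^n$ is *normal* if its tiles have bounded diameters and inradii bounded away from zero.

**Theorem 4** (Matteo [6, Theorem 3 and the second part of Theorem 2]). *A combinatorially two-orbit tiling of $\mathbb R^n$ has $n\in\{2,3\}$. If it is normal, then it is isomorphic to the rhombille tiling, the trihexagonal tiling, the rhombic dodecahedral honeycomb or the tetrahedral-octahedral honeycomb.*

These four tilings have two flag orbits under their symmetry groups [7, Theorem 2].

*Proof.* Tilings with $n\le1$ have one flag orbit, so let $n\ge2$. Flags, moves and the numbers $p_i$ are defined as before, with $d=n+1$, and (F1) holds. Every proper section is a polytope or a tiling of a sphere by convex spherical polytopes. By Steinitz's theorem, such a tiling of $S^2$ has the face lattice of a $3$-polytope.

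**Lemma 2 and Corollary 3 hold for tilings of $\mathbb R^n$ and $S^n$, $n\ge2$.** A *chart* on a tile is a colour-preserving map from its flags to $X$ that commutes with $r_0,\dots,r_{n-1}$. By Lemma 2 and (F1), any value of the right colour at one flag determines a unique chart.

A chart $f$ continues across a facet to a unique chart $f'$ on the next tile with $f'(r_n\Phi)=r_nf(\Phi)$. It suffices to impose this for one flag $\Phi$ through the facet, since $r_n$ commutes with $r_0,\dots,r_{n-2}$ on flags and, by (b), on their images. Also by (b), continuation around an $(n-2)$-face returns the original chart.

The space is simply connected, hence so is the $2$-skeleton of the dual cell complex. Continuation is therefore independent of the path. This proves Lemma 2 in this setting, and Corollary 3 follows as before.

**Reduction.** Step 1 now applies, with duality replaced by reversing the numbering of the moves. So we may assume that $J$ is $\{0\}$ or $\{0,3\}$, that $p_1$ is even, and that only $p_2$ varies, with values $m_1<m_2$. If $n\ge3$, then Step 2, applied to the $3$-polytope spanned by the moves $r_0,r_1,r_2$, gives (1).

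**The case $n\ge4$.** If $3\in J$, then $p_3$ and $p_4$ are both even, which is impossible as in Step 1. So $J=\{0\}$. Step 4, applied to the finite section spanned by $r_0,\dots,r_3$, gives a contradiction.

From now on the tiling is normal. Comparing volumes shows that each tile meets boundedly many others, so it has boundedly many flags. It also shows that only $O(\ell^n)$ flags lie within $\ell$ moves of a given flag.

**The case $n=2$.** Average the angle $\theta$ over the flags whose tiles meet a disc of radius $R$, grouping first by tiles and then by vertices. The number of these flags has order $R^2$, and only $O(R)$ of them lie near the boundary. So the mean of $1/p_1+1/p_2$ tends to $1/2$. The proportion of each colour also tends to $1/2$, since $r_0$ swaps the colours. Therefore
$$\frac2{p_1}+\frac1{m_1}+\frac1{m_2}=1,$$
which gives $(p_1,m_1,m_2)=(4,3,6)$. By Corollary 3, the tiling is isomorphic to the rhombille tiling, or to the trihexagonal tiling if the numbering was reversed.

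**The case $n=3$.** Suppose first that $J=\{0\}$ and $(m_2,p_3)=(4,3)$. Then Corollary 3 gives the rhombic dodecahedral honeycomb, or the tetrahedral-octahedral honeycomb if the numbering was reversed.

In each remaining case we construct a set $X$ satisfying (a) and (b), and an isometric involution $e$ with $|z-ez|>2$.

- If $J=\{0\}$, take $X$ from Step 4 and put $e=a_1a_2a_3$. Now $|z|>1$, so $|z-ez|>2$.

- If $J=\{0,3\}$, then $p_3=4$, by Step 2 applied to the moves $r_3,r_2,r_1$. Put $c(y_1,y_2,y_3)=(y_2,y_1,-y_3)$. Modify Step 4 by setting $r_3(\varepsilon,y)=(3-\varepsilon,cy)$ and choosing $z_3>0$ so that
$$|z-cz|^2=2(z_1-z_2)^2+4z_3^2=2.$$
Then $r_3$ commutes with $r_0$, and also with $r_1$ because $ca_1=a_2c$. The unit spheres about $z$ and $cz$ are orthogonal, so $b$ commutes with $cbc$, and $(r_2r_3)^4=1$. Thus (a) and (b) hold. For $e=a_1a_2c$ we get $|z-ez|^2=2+8z_1z_2>4$.

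In both cases $h=b\cdot ebe$ is the product of the inversions in two disjoint unit spheres, so it is conjugate to a dilation. Its attracting and repelling fixed points $u,u'$ lie on the segment from $z$ to $ez$, on opposite sides of the midpoint. Hence their third coordinates have opposite signs.

Neither point lies on the third coordinate axis. In the first case the segment meets that axis only at its midpoint. In the second case $y_1-y_2=z_1-z_2\ne0$ along the whole segment. So, for the half-turn $g=a_1a_2$ about that axis, the points $u,u',gu,gu'$ are distinct.

Choose disjoint closed balls $U_1,U_2$ centred at $u,gu$ that avoid $u'$ and $gu'$. For large $N$, the maps $h_1=h^N$ and $h_2=gh^Ng$ satisfy $h_i(U_1\cup U_2)\subseteq U_i$. The $2^\ell$ words of length $\ell$ in $h_1,h_2$ therefore take $u$ to $2^\ell$ distinct points $y$.

Each of the corresponding points $(1,y)$ is within $O(\ell)$ moves of $(1,u)$ in $X$. By Lemma 2 with $x_0=(1,u)$, at least $2^\ell$ flags lie within $O(\ell)$ moves of $\Phi_0$. This contradicts the bound $O(\ell^3)$. ∎
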